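\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GA}{\mathcal{GA}}
\newcommand{\cO}{\mathcal O}
\newcommand{\bO}{\mathbf O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\HH}{\mathbb H}
\newcommand{\bS}{\mathbb S}
\newcommand{\XX}{\mathbb X}
\newcommand{\YY}{\mathbb Y}
\newcommand{\sL}{\mathsf L}
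\newcommand{\op}{\mathrm{op}}
\newcommand{\cotens}{\mathbin{\square}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\tria}{tria}
\DeclareMathOperator{\comod}{comod}

\title[Filtered quantum-symmetric equivalence]{Filtered quantum-symmetric equivalence for Artin--Schelter regular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quantum-symmetric equivalence, Artin--Schelter regular, bi-Galois object, 2-cocycle twist, simple-minded collection}

\begin{document}

\begin{abstract}
Koszul Artin--Schelter regular algebras of a given dimension are known to be quantum-symmetrically equivalent. We remove the Koszul hypothesis by using Hopf coactions that preserve a filtration in place of a grading. Over any field, every Artin--Schelter regular algebra of dimension $d$ generated in degree one, and every PBW deformation of such an algebra, is the twist of $\kk[x_1,\ldots,x_d]$ by a Galois object over one fixed Hopf algebra. This property characterizes Artin--Schelter regularity among connected graded algebras of finite global dimension that are finitely generated in degree one. Two such regular algebras with the same dimension and Hilbert series are 2-cocycle twists of each other.
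\end{abstract}

\maketitle

\section{Introduction}

Artin--Schelter (AS) regular algebras were introduced in \cite{AS} as the connected graded algebras that share the homological behavior of a polynomial ring. Hopf coactions give a way to turn this analogy into a construction. Raedschelders and Van den Bergh \cite{RVdB} proved that, for a Koszul AS-regular algebra, the monoidal category of comodules over Manin's universal quantum group \cite{Manin} depends only on the global dimension. Huang, Nguyen, Ure, Vashaw, Veerapen and Wang \cite{HNUVVW} called two graded algebras quantum-symmetrically (QS) equivalent when an equivalence of these categories carries one algebra to the other. They determined the class of the polynomial ring over an algebraically closed field. Huang, Nguyen, Vashaw, Veerapen and Wang \cite[Theorem C]{HNVVW} then characterized Koszul AS-regularity, over any field, by the non-vanishing of a bi-Galois object. They deduced that the Koszul AS-regular algebras of dimension $d$ make up one QS class, and that two of them are 2-cocycle twists of each other exactly when their Hilbert series agree.

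These results leave out many AS-regular algebras, beginning with the cubic algebras of dimension three. The restriction cannot be avoided while the coactions preserve the gradings, because such equivalences preserve the Koszul property \cite[Corollary 3.2.7]{HNUVVW}. In this work we show that it disappears for coactions that preserve a suitable filtration. For an algebra $A$ of AS index $\ell$, we use the filtration by the subspaces $A_{\le j(\ell+1)}$. When $A$ is a polynomial ring, this is the filtration that comes from the anticanonical embedding of the projective space compactifying $\mathbb A^d$. As in \cite{HNVVW}, AS-regular algebras need not be noetherian or of finite Gelfand--Kirillov (GK) dimension.

We now describe the contents of the paper. Section~\ref{sec:prelim} collects background and constructs a cogroupoid $\GA$ whose objects are filtered algebras. Its Hopf algebras are filtered versions of Manin's quantum groups, related to them as the general affine group is to the general linear group. If $\GA(A,B)\ne0$, then it is a bi-Galois object, and the resulting monoidal equivalence sends $A$ to $B$. We write $A^{[r]}$ for a filtered algebra $A$ equipped with the new filtration $(F_{jr}A)_{j\ge0}$. The main results are proved in Section~\ref{sec:main}.

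\begin{introthm}[Theorems~\ref{thm:nonzero} and \ref{thm:cleft}]\label{thmA}
Let $A$ and $B$ be filtered algebras such that $\gr A$ and $\gr B$ are AS-regular of the same dimension $d$, generated in degree one, with AS indices $\ell$ and $\ell'$. Then
\[
\GA\big(A^{[\ell+1]},B^{[\ell'+1]}\big)\neq0 .
\]
If $\gr A$ and $\gr B$ are Koszul, then also $\GA(A,B)\ne0$. These bi-Galois objects are cleft when $\gr A$ and $\gr B$ have the same Hilbert series and $A$ and $B$ have invariant basis number.
\end{introthm}

Invariant basis number is automatic for connected graded algebras and for noetherian algebras. For graded Koszul $A$ and $B$, passing to associated graded coactions recovers the equivalences and cocycle twists of \cite[Theorem C]{HNVVW}. In general, all the algebras in Theorem~\ref{thmA} are twists of the polynomial ring by Galois objects over a single Hopf algebra. This is the universal Hopf algebra with bijective antipode that coacts on $\kk[x_1,\ldots,x_d]$ and preserves the polynomials of degree at most $d+1$.

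For the converse, no compatibility with gradings or filtrations is needed. We call $B$ a \emph{Galois twist} of $A$ if $B\cong A\cotens_HT$ for a Hopf algebra $H$ with bijective antipode coacting on $A$ and an $H$-Galois object $T$.

\begin{introthm}[Theorem~\ref{thm:main}]\label{thmB}
Let $B$ be a connected graded algebra of finite global dimension, finitely generated in degree one. The following are equivalent.
\begin{enumerate}
\item $B$ is AS-regular of dimension $d$.
\item There is $r\ge1$ such that $\GA(A^{[\ell+1]},B^{[r]})\ne0$ for every AS-regular algebra $A$ of dimension $d$ generated in degree one, where $\ell$ is the AS index of $A$.
\item $B$ is a Galois twist of $\kk[x_1,\ldots,x_d]$.
\item $B$ is a Galois twist of some AS-regular algebra of dimension $d$.
\end{enumerate}
Moreover, two AS-regular algebras generated in degree one with the same dimension and the same Hilbert series are 2-cocycle twists of each other.
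\end{introthm}

The non-vanishing result in \cite{HNVVW} rests on the representation theory developed in \cite{RVdB}. Our proof of Theorem~\ref{thmA} is independent of that theory. We map the bi-Galois object to the endomorphism ring of an object in a Verdier quotient, and we show that this object survives because the subcategory being killed is generated by a simple-minded collection. A computation in the Grothendieck group of the same quotient gives cleftness.

Section~\ref{sec:ex} contains examples. For superpotential algebras $A(f,N)$ with $f$ of degree $N+1$, the criterion of Theorem~\ref{thmB} holds with $d=3$ and no assumption on global dimension. Every enveloping algebra of a finite-dimensional Lie algebra is a 2-cocycle twist of a polynomial ring, and every cubic AS-regular algebra of dimension three and finite GK dimension is reached from a polynomial ring by two such twists. We also show that finite global dimension cannot be omitted from the characterization by Galois twists in Theorem~\ref{thmB}.

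\subsection*{Conventions}
We work over an arbitrary field $\kk$, and $d\ge1$ is an integer. Modules and comodules are right ones unless stated otherwise. Grading shifts are given by $M(j)_i=M_{i+j}$, and $h_M(t)$ is the Hilbert series of $M$. Complexes are cohomological. In a triangulated category we put $\Hom^i(M,N)=\Hom(M,N[i])$ and $\Hom^*=\bigoplus_i\Hom^i$. We write $\tria(\cS)$ and $\thick(\cS)$ for the triangulated and the thick subcategory generated by $\cS$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Artin--Schelter regular algebras and filtered algebras}

\begin{defn}
A connected graded algebra $A$ is \emph{AS-regular} of dimension $d$ and \emph{AS index} $\ell$ if it has global dimension $d$, $\Ext^i_A(\kk,A)=0$ for $i\ne d$, and $\Ext^d_A(\kk,A)\cong\kk(\ell)$.
\end{defn}

This condition is left-right symmetric, and the minimal graded free resolution of $\kk$ has finitely generated terms \cite[Proposition 3.1]{SZ}. Applying $\Hom_A(-,A)$ to this resolution gives a shift of the minimal resolution on the other side. In particular, $1/h_A(t)$ is a polynomial of degree $\ell$ with leading coefficient $\pm1$, and $\ell=d$ if $A$ is Koszul. By \cite[Lemma 1.2]{RRZ}, $A$ is \emph{twisted Calabi--Yau} of dimension $d$. This means that $A$ has a finite resolution by finitely generated projective bimodules, and that $\Ext^i_{A^e}(A,A^e)$ is zero for $i\ne d$ and is $A$ twisted by an automorphism for $i=d$.

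\begin{defn}
In this paper, a \emph{filtered algebra} is an algebra $A=\bigcup_{j\ge0}F_jA$ with $\kk=F_0A\subseteq F_1A$, $\dim F_1A<\infty$ and $F_jA=(F_1A)^j$. Its \emph{Rees algebra} is $\Rees(A)=\bigoplus_j(F_jA)z^j\subseteq A[z]$. For $r\ge1$, we denote by $A^{[r]}$ the algebra $A$ with the filtration $(F_{jr}A)_j$.
\end{defn}

A connected graded algebra finitely generated in degree one is filtered by $F_jA=A_{\le j}$.

\begin{lemma}\label{lem:rees}
Let $A$ be a filtered algebra with $\gr A$ AS-regular of dimension $d$ and index $\ell$. Then $R=\Rees(A)$ is AS-regular of dimension $d+1$ and index $\ell+1$, and it is generated in degree one.
\end{lemma}

\begin{proof}
The element $z$ is a central nonzerodivisor with $R/(z)=\gr A$. The usual change of rings theorems show that $\kk$ has projective dimension $d+1$ over $R$ and that $\Ext^{i}_R(\kk,R)\cong\Ext^{i-1}_{\gr A}(\kk,\gr A)(1)$. The last assertion restates $F_jA=(F_1A)^j$.
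\end{proof}

\subsection{Galois objects and twists}

A \emph{left Galois object} over a Hopf algebra $H$ is a nonzero left $H$-comodule algebra $T$ for which
\[
\kappa\colon T\otimes T\to H\otimes T,\qquad \tau\otimes\tau'\mapsto\textstyle\sum\tau_{-1}\otimes\tau_0\tau',
\]
is bijective. By \cite{Sch}, $T$ is then an $H$-$K$-bi-Galois object for some Hopf algebra $K$, and the cotensor product $(-)\cotens_HT$ is a monoidal equivalence $\comod(H)\to\comod(K)$.

\begin{defn}
An algebra $B$ is a \emph{Galois twist} of an algebra $A$ if $B\cong A\cotens_HT$, where $H$ is a Hopf algebra with bijective antipode, $A$ is an $H$-comodule algebra, and $T$ is a left $H$-Galois object.
\end{defn}

Apart from the condition on the antipode, this is the $(H,K)$-QS equivalence of \cite{HNVVW} with the gradings forgotten. We will use the following standard fact.

\begin{lemma}\label{lem:free}
Let $T$ be a left Galois object over a Hopf algebra $H$ with bijective antipode $S$. For every $H$-comodule $W$, multiplication in $T$ gives bijections
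\[
(W\cotens_HT)\otimes T\longrightarrow W\otimes T\longleftarrow T\otimes(W\cotens_HT).
\]
\end{lemma}

\begin{proof}
The first map is obtained by applying $W\cotens_H(-)$ to $\kappa$. The second comes in the same way from $\kappa'(\tau\otimes\tau')=\sum\tau_{-1}\otimes\tau'\tau_0$. Define $\Phi(y\otimes\tau)=\sum\tau_{-1}S^{-1}(y)\otimes\tau_0$ on $H\otimes T$. It has the inverse $y\otimes\tau\mapsto\sum S(y)\tau_{-1}\otimes\tau_0$, and $\Phi\kappa'(\tau\otimes\tau')=\kappa(\tau'\otimes\tau)$. So $\kappa'$ is bijective.
\end{proof}

The Galois object $T$ is \emph{cleft} if $T\cong H$ as left comodules. In that case there is a 2-cocycle $\sigma$ on $H$ such that $A\cotens_HT$ is isomorphic to the \emph{2-cocycle twist} of $A$, that is, to $A$ with the product $a\cdot b=\sum\sigma(a_1,b_1)a_0b_0$; see \cite[Theorem 1.8]{Bichon}. We do not require the coaction defining a 2-cocycle twist to preserve a grading.

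\begin{thm}[{\cite{EG}, \cite[Theorem 1.17]{Bichon}}]\label{thm:EG}
A left $H$-Galois object $T$ is cleft if and only if $\dim(W\cotens_HT)=\dim W$ for every finite-dimensional $H$-comodule $W$.
\end{thm}

\subsection{The cogroupoid $\GA$}

We use Bichon's cogroupoids \cite[\S2]{Bichon}. A cogroupoid $\mathcal C$ has an algebra $\mathcal C(X,Y)$ for each pair of objects. It is equipped with comultiplications $\mathcal C(X,Z)\to\mathcal C(X,Y)\otimes\mathcal C(Y,Z)$, counits $\mathcal C(X,X)\to\kk$ and antipodes $\mathcal C(X,Y)\to\mathcal C(Y,X)$, subject to the many-object form of the Hopf algebra axioms. A nonzero $\mathcal C(X,Y)$ is a $\mathcal C(X,X)$-$\mathcal C(Y,Y)$-bi-Galois object \cite[Proposition 2.8]{Bichon}. The construction below adapts Manin's Hopf envelope \cite{Manin} to pairs of filtered algebras.

Call a rectangular matrix $\XX$ over an algebra $T$ \emph{totally invertible} if there are matrices $\XX^{(i)}$, $i\in\ZZ$, such that $\XX^{(0)}=\XX$ and the transpose $(\XX^{(i+1)})^\top$ is a two-sided inverse of $\XX^{(i)}$. Such matrices are unique. The property is unchanged when $\XX$ is multiplied on either side by an invertible scalar matrix.

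\begin{defn}
Let $A,B$ be filtered algebras. An algebra map $\alpha\colon B\to A\otimes T$ is \emph{admissible} if, for every $j$, it sends $F_jB$ into $F_jA\otimes T$ and its matrix $\XX_j=(\tau_{ik})$ is totally invertible. Here $\alpha(b_k)=\sum_ia_i\otimes\tau_{ik}$ for bases $(a_i)$ of $F_jA$ and $(b_k)$ of $F_jB$. We denote by $\GA(A,B)$ the algebra $T$ carrying the universal admissible map, and we put $\GA(A)=\GA(A,A)$.
\end{defn}

Explicitly, $\GA(A,B)$ is generated by the entries of matrices $\XX_j^{(i)}$. The relations say that $(\XX_j^{(i+1)})^\top$ is inverse to $\XX_j^{(i)}$ and that the $\XX_j^{(0)}$ together define an algebra map.

\begin{proposition}\label{prop:cogroupoid}
The algebras $\GA(A,B)$ form a cogroupoid with bijective antipodes. If $T=\GA(A,B)$ is nonzero, then the universal admissible map is an isomorphism $B\cong A\cotens_{\GA(A)}T$ of $\GA(B)$-comodule algebras, and it identifies $F_jB$ with $F_jA\cotens_{\GA(A)}T$.
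\end{proposition}

\begin{proof}
The composite of two universal maps
\[
A''\to A'\otimes\GA(A',A'')\to A\otimes\GA(A,A')\otimes\GA(A',A'')
\]
has matrices $\XX\YY$, where the entries of the $\XX^{(i)}$ commute with those of the $\YY^{(i)}$. The sequence $\XX^{(i)}\YY^{(i)}$ shows that it is admissible. This defines the comultiplication, and the identity map of $A$ defines the counit.

Let $\alpha\colon B\to A\otimes T$ be any admissible map. Since its matrices $\XX$ are invertible, each $a\in A$ determines a unique tensor $\beta(a)=\sum b_i\otimes\tau_i$ with $a\otimes1=\sum\alpha(b_i)\tau_i$. If $\beta(a')=\sum b'_k\otimes\tau'_k$, then
\[
aa'\otimes1=\sum\alpha(b_i)(a'\otimes1)\tau_i=\sum\alpha(b_ib'_k)\tau'_k\tau_i .
\]
So $\beta\colon A\to B\otimes T^{\op}$ is an algebra map, with matrices $\XX^{-1}$. An identity $\YY\YY'=\mathbb I$ over $T$ is equivalent to $\YY'^\top\YY^\top=\mathbb I$ over $T^\op$. Hence the sequence $(\XX^{(i)})^{-1}=(\XX^{(i+1)})^\top$, regarded over $T^\op$, shows that $\beta$ is admissible.

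Writing instead $a\otimes1=\sum\tau_i\alpha(b_i)$ gives, by the same computation, a second admissible map $A\to B\otimes T^\op$. Its matrices $(\XX^{(-1)})^\top$ are the inverses of the $\XX$ over $T^\op$. The two constructions are inverse to each other. The first is therefore induced by an isomorphism $\GA(B,A)\to\GA(A,B)^\op$ that sends each generating matrix to the inverse of the corresponding one. The antipode axioms hold for this map on generators, and hence everywhere.

Finally, let $T=\GA(A,B)\ne0$. The universal map is $\GA(B)$-colinear and sends $F_jB$ into $F_jA\cotens T$. The composite $F_jB\otimes T\to(F_jA\cotens T)\otimes T\to F_jA\otimes T$ is bijective because $\XX_j$ is invertible. The second arrow is bijective by Lemma~\ref{lem:free}, so the first is too.
\end{proof}

Thus $\GA(A)$ is the universal Hopf algebra with bijective antipode that coacts on $A$ and preserves its filtration.

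\begin{remark}\label{rem:gr}
If $\GA(A,B)\ne0$, then cotensoring with it is exact and monoidal, so it sends $\gr A$ to $\gr B$. The graded algebras $\gr A$ and $\gr B$ are then $(\GA(A),\GA(B))$-QS equivalent in the sense of \cite{HNVVW}.
\end{remark}

\subsection{Verdier quotients and simple-minded collections}

For an algebra $C$ graded by an abelian group, let $D(C)$ be the derived category of graded modules and $\perf(C)$ the subcategory of perfect complexes. Given a set $\mathcal P$ of perfect complexes, call $N\in D(C)$ \emph{torsion} if it lies in the localizing subcategory generated by $\mathcal P$, and \emph{local} if $\Hom^*(\mathcal P,N)=0$.

\begin{thm}[{\cite[\S1 and Theorem 2.1]{Neeman}}]\label{thm:neeman}
Every $N\in D(C)$ lies in a triangle $\Gamma N\to N\to\sL N\to\Gamma N[1]$ with $\Gamma N$ torsion and $\sL N$ local. The triangle is unique up to unique isomorphism, and $\Gamma$ and $\sL$ are exact functors. For perfect $M$ and $N$,
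\[
\Hom_{\perf(C)/\thick(\mathcal P)}(M,N)=\Hom_{D(C)}(M,\sL N).
\]
\end{thm}

A family $\cS=(S_a)$ in a $\kk$-linear triangulated category $\cZ$ will be called \emph{simple-minded} if $\Hom^i(S_a,S_b)=0$ for $i<0$ and $\dim\Hom(S_a,S_b)=\delta_{ab}$. We do not ask that $\cS$ generate $\cZ$. The t-structure in the next proof is well known; see \cite{AlN,KY}. Quotients by such families were studied by Jin \cite{Jin}.

\begin{lemma}\label{lem:smc}
Let $\cS$ be simple-minded in $\cZ$.
\begin{enumerate}
\item The subcategory $\tria(\cS)$ is thick.
\item Let $X\ne0$ satisfy $\Hom^i(X,\cS)=0$ for $i\le0$ and $\Hom^i(\cS,X)=0$ for $i<0$. Then $X$ is nonzero in $\cZ/\tria(\cS)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $U*V$ for the class of middle terms of triangles $U\to N\to V\to U[1]$; this operation is associative. Every object of $\tria(\cS)$ lies in some $S_{a_1}[n_1]*\cdots*S_{a_q}[n_q]$. Choose $q$ minimal. If $n_i<n_{i+1}$, the connecting map $S_{a_{i+1}}[n_{i+1}]\to S_{a_i}[n_i+1]$ is zero or invertible. Minimality rules out the second case, so the two factors may be exchanged. We can thus arrange that $n_1\ge\cdots\ge n_q$.

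It follows that the extension closures of $\bigcup_{n\ge0}\cS[n]$ and $\bigcup_{n\le0}\cS[n]$ form a bounded t-structure on $\tria(\cS)$. A triangulated category with a bounded t-structure is idempotent complete \cite{LC}, which proves (1).

If $X$ vanishes in the quotient, then $X\in\tria(\cS)$. There is then a triangle $N'\to X\to N''\to N'[1]$ with $N'$ built from the $\cS[n]$, $n\ge1$, and $N''$ built from the $\cS[n]$, $n\le0$. Its first two maps vanish by hypothesis, so $X=0$, a contradiction.
\end{proof}

\section{Quantum-symmetric equivalence for Artin--Schelter regular algebras}\label{sec:main}

To prove that $\GA(A,B)\ne0$, it is enough to find one admissible map with nonzero coefficient algebra. We obtain it from a category in which the noncommutative projective spaces attached to $\Rees(A)^\op$ and $\Rees(B)$ share a line bundle and a section.

\subsection{Line bundles on a noncommutative projective space}

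Let $R$ be AS-regular of dimension $d+1$ and index $m$, generated in degree one. Let $P$ be the minimal resolution of $\kk$. Its duality with the resolution on the other side gives
\begin{equation}\label{eq:res}
P_0=R,\qquad P_d=R(1-m)^{\oplus\dim R_1},\qquad P_{d+1}=R(-m),
\end{equation}
and shows that $P_1,\ldots,P_d$ are sums of modules $R(-c)$ with $0<c<m$. Put
\[
\cX=\perf(R)/\thick\{\kk(j):j\in\ZZ\},
\]
and let $\cO(j)$ be the image of $R(j)$. The next lemma and part (1) of Lemma~\ref{lem:simples} are familiar from \cite{AZ,Orlov,MM}. We give proofs that need no noetherian or coherence hypothesis.

\begin{lemma}\label{lem:serre}
We have $\Hom^0_\cX(\cO,\cO(j))=R_j$ and $\Hom^i_\cX(\cO,\cO(j))=0$ for $i\ne0,d$. The space $I_j=\Hom^d_\cX(\cO,\cO(j))$ is zero for $j>-m$ and one-dimensional for $j=-m$. Composition gives perfect pairings
\[
R_j\times I_{-m-j}\to I_{-m}\qquad\text{and}\qquad I_{-m-j}\times R_j\to I_{-m}.
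\]
\end{lemma}

\begin{proof}
For $U\in\thick\{\kk(j)\}$ we have $\Hom^*_{D(R)}(R_{\ge n},U)=0$ when $n\gg0$. So the inclusions $R_{\ge n}\to R$ are cofinal among the maps to $R$ with cone in this subcategory, and
\[
\Hom^i_\cX(\cO,\cO(j))=\varinjlim_n\Ext^i_R(R_{\ge n},R)_j .
\]
On finite-dimensional graded modules, $\Ext^i_R(-,R)$ vanishes for $i\ne d+1$, and $\mathbb D=\Ext^{d+1}_R(-,R)$ is an exact duality with $\mathbb D\kk=\kk(m)$. This proves the first sentence. It also shows that the left module $I=\bigoplus_jI_j$ is the increasing union of the $\mathbb D(R/R_{\ge n})$. Hence $\dim I_{-m-j}=\dim R_j$, and the socle of $I$ is $I_{-m}$. Every nonzero graded submodule of $I$ contains this socle, so the first pairing is perfect.

Let $0\ne a\in R_j$. Precomposition with $a$ is the endomorphism of $I$ obtained by applying $\mathbb D$ to left multiplication by $a$ on the $R/R_{\ge n}$. It is nonzero, so its image contains $I_{-m}$. The second pairing is therefore perfect as well.
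\end{proof}

Let $M$ and $N$ be bounded complexes of finitely generated free modules. Induction on the number of terms gives the following consequence of Lemma~\ref{lem:serre}.
\begin{itemize}
\item[$(*)$] If $c-c'>-m$ for all summands $R(-c)$ of terms of $M$ and $R(-c')$ of terms of $N$, then $\Hom^*_\cX(M,N)$ is the cohomology of the ordinary Hom complex.
\end{itemize}

For $0<a<m$, let $E_a$ be the subcomplex of $P(-a)$ generated by the elements of internal degree less than $m$. Its term in cohomological degree $0$ is $R(-a)$, and its other terms are sums of modules $R(-c)$ with $a<c<m$. By \eqref{eq:res}, neither $P_d$ nor $P_{d+1}$ contributes. Thus $E_a$ lies in cohomological degrees $1-d,\ldots,0$. This bound is the essential use of generation in degree one. We set
\[
e(\cO)=0,\qquad e(E_a)=1-d .
\]

\begin{lemma}\label{lem:simples}
The following hold in $\cX$.
\begin{enumerate}
\item $\tria(E_1,\ldots,E_{m-1})=\tria(\cO(-1),\ldots,\cO(1-m))$, and $\cX=\tria(\cO,\cO(-1),\ldots,\cO(1-m))$.
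\item The family $(E_a)$ is simple-minded, and $\Hom^*(\cO,E_a)=0$.
\item Let $M,N\in\{\cO,E_1,\ldots,E_{m-1}\}$. Then $\Hom^p(M,N(jm))=0$ if $j\ge0$ and $p<e(N)$, and also if $j<0$ and $p<e(N)+d$. Any central nonzerodivisor $s\in R_m$ acts injectively on $\bigoplus_j\Hom^{e(N)}(M,N(jm))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first equality follows by descending induction on $a$. Since $P(j)$ vanishes in $\cX$, each of $\cO(j)$ and $\cO(j-m)$ lies in the triangulated subcategory generated by the other and by the $\cO(j-c)$ with $0<c<m$. This gives the second equality.

(2) The complexes $E_b$ and $P(-b)$ agree in internal degrees less than $m$. So, by $(*)$, for $0\le c<m$ the space $\Hom^i(\cO(-c),E_b)$ is $\kk$ when $(i,c)=(0,b)$ and is zero otherwise. In particular $\Hom^*(\cO,E_b)=0$ and $E_b\ne0$. The cone of $\cO(-a)\to E_a$ is an iterated extension of objects $\cO(-c)[n]$ with $0<c<m$ and $n\ge1$. Hence $\Hom^i(E_a,E_b)$ embeds in $\Hom^i(\cO(-a),E_b)$ for $i\le0$, and the family is simple-minded.

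(3) The complex $M$ lies in cohomological degrees at most $0$, and $N$ lies in degrees at least $e(N)$. Let $R(-c)$ and $R(-c')$ be summands of terms of $M$ and $N$, so that $0\le c,c'<m$. If $j<0$, then $c-c'+jm<0$, and $\Hom^*(\cO(-c),\cO(jm-c'))$ is concentrated in degree $d$. This gives the vanishing for $p<e(N)+d$.

If $j\ge0$, then $(*)$ applies to $M$ and $N(jm)$. Their Hom complex lies in degrees at least $e(N)$. Its cohomology in degree $e(N)$ is therefore a subspace of a direct sum of homogeneous components of $R$, where multiplication by $s$ is injective.
\end{proof}

\subsection{A simple-minded collection attached to two algebras}\label{subsec:two}

Let $R'$ be a second AS-regular algebra of dimension $d+1$ generated in degree one. We mark the data attached to it with primes. Let $s\in R_r$ and $s'\in R'_{r'}$ be central nonzerodivisors, and assume that we are in one of two cases:
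\[
\text{(I)}\quad r=m,\ \ r'=m';\qquad\qquad\text{(II)}\quad r=r'=1,\ \ m=m'=d+1 .
\]
Grade $R\otimes R'$ by $G=\ZZ^2/\ZZ(r,-r')$, and let $\delta\in G$ be the common class of $(r,0)$ and $(0,r')$. The element $u=s\otimes1-1\otimes s'$ is a central nonzerodivisor of degree $\delta$. Put $C=(R\otimes R')/(u)$. For bounded complexes $M$ and $M'$ of finitely generated free modules over $R$ and $R'$, put $M\boxtimes M'=(M\otimes M')\otimes_{R\otimes R'}C$. Define
\[
\cZ=\perf(C)/\mathcal T,\qquad\mathcal T=\thick\{(P\boxtimes R')(g),\ (R\boxtimes P')(g):g\in G\}.
\]
Then $\boxtimes$ induces a bifunctor $\cX\times\cX'\to\cZ$, exact in each variable. With $\bO=\cO\boxtimes\cO'$ we have
\[
\cO(jr)\boxtimes\cO'=\bO(j\delta)=\cO\boxtimes\cO'(jr').
\]
Write $\HH^p_j(M,N)=\Hom^p_\cX(M,N(jr))$, and use the same notation in $\cX'$ with $r'$ in place of $r$.

\begin{lemma}\label{lem:kunneth}
For $M,N\in\cX$ and $M',N'\in\cX'$, put
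\[
K^i_n=\bigoplus_{p+q=i}\ \bigoplus_{j+j'=n}\HH^p_j(M,N)\otimes\HH^q_{j'}(M',N').
\]
There are exact sequences
\[
K^i_{n-1}\xrightarrow{\,u\,}K^i_n\to\Hom^i_\cZ\big(M\boxtimes M',(N\boxtimes N')(n\delta)\big)\to K^{i+1}_{n-1}\xrightarrow{\,u\,}K^{i+1}_n .
\]
The map $u$ preserves $(p,q)$. It is injective on the part indexed by $(p,q)$ if $s$ is injective on $\bigoplus_j\HH^p_j(M,N)$, or if $s'$ is injective on $\bigoplus_{j'}\HH^q_{j'}(M',N')$.
\end{lemma}

\begin{proof}
We use Theorem~\ref{thm:neeman} over $R$, $R'$ and $C$, for the quotients already defined. We also use it over $R\otimes R'$, for the shifts of $P\otimes R'$ and $R\otimes P'$.

Restriction from $C$ to $R\otimes R'$ preserves local objects, by adjunction. It also preserves torsion objects, because each generator of $\mathcal T$ restricts to the cone of $u$ on a torsion object. So restriction commutes with $\sL$, and
\[
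\Hom^i_\cZ\big(M\boxtimes M',(N\boxtimes N')(n\delta)\big)=\Hom^i_{D(R\otimes R')}\big(M\otimes M',\sL(N\boxtimes N')(n\delta)\big).
\]
Next, $\sL N\otimes\sL N'$ is local, since $P$ and $P'$ are perfect. The cone of $N\otimes N'\to\sL N\otimes\sL N'$ is an extension of shifts of the torsion objects $\Gamma N\otimes N'$ and $\sL N\otimes\Gamma N'$. Hence $\sL(N\otimes N')=\sL N\otimes\sL N'$.

As $N\boxtimes N'$ is the cone of $u$ on $N\otimes N'$, the object $\sL(N\boxtimes N')$ is the cone of $u$ on $\sL N\otimes\sL N'$. The bidegrees with class $n\delta$ are the $(jr,j'r')$ with $j+j'=n$. The K\"unneth formula over $\kk$ thus gives
\[
\Hom^i_{D(R\otimes R')}\big(M\otimes M',(\sL N\otimes\sL N')(n\delta)\big)=K^i_n ,
\]
and the exact sequences follow.

For the last claim, take a nonzero element of the $(p,q)$ part, and let $\xi$ be its nonzero component with largest first index $j$. The component of its image with first index $j+1$ is $(s\otimes1)\xi$. This is nonzero if $s$ is injective, and the other case is symmetric.
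\end{proof}

Define a family of objects of $\cZ$ by
\[
\cS=\begin{cases}
\{E_a\boxtimes\cO':0<a<m\}\sqcup\{\cO\boxtimes E'_a:0<a<m'\}&\text{in case (I)},\\[2pt]
\{\bO(-a\delta)[a-1]:1\le a\le d\}&\text{in case (II)}.
\end{cases}
\]
In both cases, Lemma~\ref{lem:simples}(1) shows that
\begin{equation}\label{eq:killed}
\tria(\cS)=\tria\{\cO(-c)\boxtimes\cO',\ \cO\boxtimes\cO'(-c'):0<c<m,\ 0<c'<m'\}.
\end{equation}

\begin{proposition}\label{prop:survive}
The family $\cS$ is simple-minded, and $\bO$ is nonzero in $\cQ=\cZ/\tria(\cS)$.
\end{proposition}

\begin{proof}
First apply Lemma~\ref{lem:kunneth} with $M=N=\cO$ and $M'=N'=\cO'$. Only $K^0$, $K^d$ and $K^{2d}$ can be nonzero. The map $u$ is injective on $K^0$ and $K^d$, since there $p=0$ or $q=0$. Therefore
\begin{equation}\label{eq:OO}
\Hom^0_\cZ(\bO,\bO(n\delta))=C_{n\delta},\qquad\Hom^i_\cZ(\bO,\bO(n\delta))=0\quad\text{for }0\ne i<d .
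\end{equation}
Here $C_0=\kk$ and $C_{n\delta}=0$ for $n<0$. In particular $\bO\ne0$ in $\cZ$. We check the other hypotheses of Lemma~\ref{lem:smc}.

\emph{Case} (I). Let $M\boxtimes M'$ be $\bO$ or a member of $\cS$, and apply Lemma~\ref{lem:kunneth} with $n=0$. In each summand of $K^i_{-1}$ or $K^i_0$ with $(j,j')\ne(0,0)$, exactly one of $j,j'$ is negative.

Take $N=E_b$ and $N'=\cO'$. By Lemma~\ref{lem:simples}(3), such a summand can be nonzero only if
\[
(p\ge1-d\text{ and }q\ge d)\qquad\text{or}\qquad(p\ge1\text{ and }q\ge0).
\]
So $p+q\ge1$, and equality forces $p=e(N)$ or $q=e(N')$. Consequently $K^i_{-1}=0$ for $i\le0$. Also $u$ is injective on $K^1_{-1}$, by the last assertions of Lemmas~\ref{lem:simples} and \ref{lem:kunneth}. For $i\le0$ we obtain
\[
\Hom^i_\cZ(M\boxtimes M',E_b\boxtimes\cO')=\bigoplus_{p+q=i}\Hom^p_\cX(M,E_b)\otimes\Hom^q_{\cX'}(M',\cO').
\]
The right side is zero when $M=\cO$, and it is $\Hom^i_\cX(E_a,E_b)$ when $(M,M')=(E_a,\cO')$. The target $\cO\boxtimes E'_b$ is handled symmetrically. By Lemma~\ref{lem:simples}(2), $\cS$ is simple-minded and $\Hom^i(\bO,\cS)=0$ for $i\le0$.

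Now take $N=\cO$ and $N'=\cO'$. Nonzero summands have $p+q\ge0$, and those with $(j,j')\ne(0,0)$ have $p+q\ge d\ge1$. For $i<0$ this gives $K^i_0=K^{i+1}_{-1}=0$, so $\Hom^i(\cS,\bO)=0$.

\emph{Case} (II). Put $S_a=\bO(-a\delta)[a-1]$, and let $i\le0$. Then
\[
\Hom^i(S_a,S_b)=\Hom^{i+b-a}(\bO,\bO((a-b)\delta)),\qquad i+b-a<d .
\]
By \eqref{eq:OO}, this is nonzero only if $i=a-b\ge0$. In that event $i=0$, $a=b$, and the space is $\kk$. Likewise, \eqref{eq:OO} shows that $\Hom^i(\bO,S_b)=\Hom^{i+b-1}(\bO,\bO(-b\delta))$ vanishes for $i\le0$, and that $\Hom^i(S_a,\bO)=\Hom^{i-a+1}(\bO,\bO(a\delta))$ vanishes for $i<0$.
\end{proof}

\subsection{Non-vanishing of the bi-Galois object}

Keep the setting of \S\ref{subsec:two}, and put $T=\End_\cQ(\bO)$. This algebra is nonzero by Proposition~\ref{prop:survive}. Write $R^{(r)}=\bigoplus_jR_{jr}$ for the Veronese subalgebra.

\begin{proposition}\label{prop:alpha}
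There is a graded algebra map $\alpha\colon R'^{(r')}\to(R^{(r)})^\op\otimes T$ such that $\alpha(s')=s\otimes1$ and the matrix of $\alpha$ in each degree is totally invertible.
\end{proposition}

\begin{proof}
Let $\bS=\bigoplus_{j\in\ZZ}\bS_j$, where $\bS_j=\Hom^*_\cX(\cO,\cO(jr))$. It is an algebra under composition, and we define $\bS'$ likewise. By Lemma~\ref{lem:serre}, $\bS_{\ge0}=R^{(r)}$ lies in cohomological degree $0$, while $\bS_{<0}$ lies in cohomological degree $d$ and has square zero.

Consider
\[
\mathbb M=\bigoplus_{j\in\ZZ}\Hom^*_\cQ(\bO,\bO(j\delta)),
\]
a right module over $\Hom^*_\cQ(\bO,\bO)$. An element $a\in\bS$ acts on the left of the $j$th summand by composition with the image in $\cQ$ of the morphism $(a\boxtimes1)(j\delta)$ of $\cZ$. Similarly $b\in\bS'$ acts through $(1\boxtimes b)(j\delta)$. Both actions commute with the right action. Since $\boxtimes$ is a bifunctor, the actions of $a$ and $b$ commute with each other whenever one of them has cohomological degree zero.

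For $N\in\cX$, composition gives a natural map
\[
\Hom^*_\cX(\cO,N)\otimes\Hom^*_\cQ(\bO,\bO)\longrightarrow\Hom^*_\cQ(\bO,N\boxtimes\cO').
\]
It is bijective for $N=\cO$. For $N=\cO(-c)$ with $0<c<m$, both sides vanish, by Lemma~\ref{lem:serre} and \eqref{eq:killed}. By Lemma~\ref{lem:simples}(1) and the five lemma, it is bijective for every $N$. The same holds for $\cX'$.

Now $\bS_j$ and $\bS'_j$ lie in the same single cohomological degree. So the part of the $j$th summand of $\mathbb M$ in that degree is a free right $T$-module, both on a basis of $\bS_j$ and on a basis of $\bS'_j$. Define a graded linear map $\alpha\colon\bS'\to\bS\otimes T$ by
\[
\alpha(b)=\sum a_i\otimes\tau_i\quad\Longleftrightarrow\quad b\cdot1=\sum a_i\cdot\tau_i\ \text{ in }\mathbb M .
\]
Its matrix $\XX_j$ in degree $j$ is invertible for every $j\in\ZZ$. We have $\alpha(1)=1\otimes1$, and $\alpha(s')=s\otimes1$ because $u=0$ in $C$. Let $b,b'$ be homogeneous, with $\alpha(b')=\sum a'_k\otimes\tau'_k$. Unless both have negative degree, we get
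\[
bb'\cdot1=\sum b\cdot a'_k\cdot\tau'_k=\sum a'_k\cdot b\cdot\tau'_k=\sum a'_ka_i\cdot\tau_i\tau'_k .
\]
If both have negative degree, the first and last expressions are zero. Thus $\alpha\colon\bS'\to\bS^\op\otimes T$ is an algebra map.

It remains to prove total invertibility. Put $\iota=m/r=m'/r'$, and choose basis vectors $w$ of $\bS_{-\iota}$ and $w'$ of $\bS'_{-\iota}$. Then $\alpha(w')=w\otimes D$ for a unit $D\in T$. Fix $j\in\ZZ$ and put $\bar\jmath=-\iota-j$. By Lemma~\ref{lem:serre}, multiplication pairs the components of degrees $j$ and $\bar\jmath$ perfectly, both in $\bS^\op$ and in $\bS'$. In dual bases, multiplicativity of $\alpha$ reads $\XX_j^\top\XX_{\bar\jmath}=D\,\mathbb I$. Hence
\[
(\XX_j^\top)^{-1}=\XX_{\bar\jmath}\,D^{-1}\qquad\text{and}\qquad(\XX_{\bar\jmath}^{-1})^\top=D^{-1}\XX_j .
\]
Consider the set of all matrices $D^a\XX_jD^b$, with $a,b,j\in\ZZ$ and arbitrary choices of bases. These identities show that both $\YY\mapsto(\YY^\top)^{-1}$ and $\YY\mapsto(\YY^{-1})^\top$ are defined on this set and preserve it. Its members are therefore totally invertible. Restricting $\alpha$ to nonnegative degrees finishes the proof.
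\end{proof}

\begin{thm}\label{thm:nonzero}
Let $A$ and $B$ be filtered algebras with $\gr A$ and $\gr B$ AS-regular of dimension $d$ and of indices $\ell$ and $\ell'$. Let $(r,r')=(\ell+1,\ell'+1)$. If $\gr A$ and $\gr B$ are Koszul, we also allow $(r,r')=(1,1)$. Then $\GA(A^{[r]},B^{[r']})\ne0$. In particular, $B$ is a Galois twist of $A$.
\end{thm}

\begin{proof}
Take $R=\Rees(A)^\op$, $R'=\Rees(B)$, $s=z^r$ and $s'=z^{r'}$. By Lemma~\ref{lem:rees}, we are in case (I) or case (II). The algebras $(R^{(r)})^\op$ and $R'^{(r')}$ are the Rees algebras of $A^{[r]}$ and $B^{[r']}$. Setting $s=1$ and $s'=1$ in Proposition~\ref{prop:alpha} gives an algebra map $B^{[r']}\to A^{[r]}\otimes T$ whose matrix on $F_{jr'}B$ is $\XX_j$. It is admissible, so $\GA(A^{[r]},B^{[r']})$ maps to the nonzero algebra $T$. The last assertion follows from Proposition~\ref{prop:cogroupoid}.
\end{proof}

With the standard filtration, the component of the polynomial ring can be described completely.

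\begin{Cor}
A filtered algebra $B$ satisfies $\GA(\kk[x_1,\ldots,x_d],B)\ne0$ if and only if $\gr B$ is Koszul AS-regular of dimension $d$.
\end{Cor}

\begin{proof}
One direction is Theorem~\ref{thm:nonzero}. For the other, apply Remark~\ref{rem:gr}. A grading-preserving equivalence preserves the Koszul property \cite[Corollary 3.2.7]{HNUVVW}. When the antipode is bijective, it also sends a noetherian AS-regular algebra to an AS-regular algebra of the same dimension \cite[Theorem 3.2.10]{HNUVVW}.
\end{proof}

\subsection{Two-cocycle twists}

An algebra $\Lambda$ has \emph{invariant basis number} (IBN) if $\Lambda^a\cong\Lambda^b$ implies $a=b$. This property is left-right symmetric. It holds for nonzero noetherian algebras, and for any algebra that maps to an algebra with IBN, such as $\kk$.

\begin{proposition}\label{prop:IBN}
In the setting of Theorem~\ref{thm:nonzero}, suppose that $h_{\gr A}=h_{\gr B}$ and that $A$ and $B$ have IBN. Then $T=\End_\cQ(\bO)$ has IBN.
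\end{proposition}

\begin{proof}
We have $h_R=h_{R'}=1/\pi(t)$, where $\pi$ is a polynomial of degree $m=m'$ that is divisible by $1-t$. Its leading and constant coefficients are $\pm1$. Since $r=r'$, the algebra $C$ has the $\ZZ$-graded quotient
\[
\overline C=(R\otimes R')/(z\otimes1-1\otimes z),\qquad h_{\overline C}=(1-t)/\pi^2 ,
\]
which is free over $R$ and over $R'$. For $N\in\perf(C)$, put $\overline N=N\otimes^{\mathbf L}_C\overline C$. The Hilbert series of a complex will mean the alternating sum of those of its cohomology modules. Define $\chi(N)\in\ZZ[t^{\pm1}]$ by $h_{\overline N}=\chi(N)h_{\overline C}$. The function $\chi$ is additive on triangles.

We claim that $\pi$ divides $\chi(N)$ for $N\in\mathcal T$. Equivalently, $h_{\overline N}$ lies in $J=\frac{1-t}{\pi}\ZZ[t^{\pm1}]$. Note that $\ZZ[t^{\pm1}]\subseteq J$.

Let $\mathcal U\subseteq D(\overline C)$ consist of the complexes that are perfect over $R$ and become acyclic when $z$ is inverted. Define $\mathcal U'$ in the same way with $R'$. Both subcategories are thick and contain the complexes with finite-dimensional total cohomology. If $U\in\mathcal U'$, represent it by a bounded complex of finitely generated free $R'$-modules. Then $h_U=f(t)/\pi$, where $f(1)$ is the alternating sum of the ranks. Inverting $z$ and taking degree zero gives an exact complex of free $B$-modules of the same ranks. As $B$ has IBN, $f(1)=0$, so $h_U\in J$. The same argument applies to $\mathcal U$.

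The generators of $\mathcal T$ become the shifts of the $\overline C$-modules
\[
Y'=\kk\otimes_R\overline C=R'/(z)\qquad\text{and}\qquad Y=\kk\otimes_{R'}\overline C=R/(z).
\]
Apply Theorem~\ref{thm:neeman} in $D(\overline C)$ to the shifts of $Y'$ alone. Restriction to $R$ preserves local objects by adjunction. It preserves torsion objects because $Y'$ restricts to a sum of shifts of $\kk$. So it commutes with $\Gamma$ and $\sL$. By Lemma~\ref{lem:serre}, the only cohomology of $\Gamma R$ is $I$, which is locally finite and vanishes in large internal degrees. Since $Y$ is the cone of $z$ on $R$, the truncation $(\Gamma Y(j))_{\ge0}$ has finite-dimensional total cohomology for every $j$. Moreover $\Gamma Y'=Y'$, $\sL Y'=0$, $Y(j)_{\ge0}\in\mathcal U$ and $Y'(j)_{\ge0}\in\mathcal U'$. It follows that
\[
(\Gamma X)_{\ge0}\in\mathcal U'\qquad\text{and}\qquad(\sL X)_{\ge0}\in\mathcal U
\]
whenever $X$ is a shift of $Y$ or $Y'$. The objects $X$ with these two properties form a thick subcategory, so they include $\overline N$ for $N\in\mathcal T$. Hence the Hilbert series of $\overline N_{\ge0}$ lies in $J$. It differs from $h_{\overline N}$ by a Laurent polynomial, and the claim follows.

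Thus $\chi$ induces a homomorphism $K_0(\cZ)\to\ZZ[t^{\pm1}]/(\pi)$. The target is free abelian on $1,t,\ldots,t^{m-1}$. Let $\varphi\colon K_0(\cZ)\to\ZZ$ record the coefficient of $1$. The generators in \eqref{eq:killed} have $\chi=t^c$ with $0<c<m$, so $\varphi$ vanishes on $\tria(\cS)$. This subcategory is thick by Lemma~\ref{lem:smc}, so $\varphi$ descends to $K_0(\cQ)$, and $\varphi(\bO)=1$. If $T^a\cong T^b$, then $\bO^{\oplus a}\cong\bO^{\oplus b}$ in $\cQ$, and applying $\varphi$ gives $a=b$.
\end{proof}

\begin{thm}\label{thm:cleft}
In the setting of Theorem~\ref{thm:nonzero}, suppose that $h_{\gr A}=h_{\gr B}$ and that $A$ and $B$ have IBN. Then $\GA(A^{[r]},B^{[r']})$ is cleft, and $A$ and $B$ are 2-cocycle twists of each other.
\end{thm}

\begin{proof}
The algebra $\Lambda=\GA(A^{[r]},B^{[r']})$ maps to $T$, so it has IBN by Proposition~\ref{prop:IBN}. For a finite-dimensional comodule $W$ over $\GA(A^{[r]})$, Lemma~\ref{lem:free} gives $(W\cotens\Lambda)\otimes\Lambda\cong W\otimes\Lambda$ as right $\Lambda$-modules. Hence $\dim(W\cotens\Lambda)=\dim W$, and Theorem~\ref{thm:EG} applies. The roles of $A$ and $B$ can be exchanged.
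\end{proof}

\subsection{A characterization of Artin--Schelter regularity}

We turn to the converse. In the next result, the coaction need not be related to any grading.

\begin{proposition}\label{prop:converse}
Let $B$ be a connected graded algebra that is a Galois twist of a twisted Calabi--Yau algebra $A$ of dimension $d$. Then, on either side, $\Ext^i_B(\kk,B)$ is zero for $i\ne d$ and is nonzero and finite-dimensional for $i=d$. If $B$ has finite global dimension, then it is AS-regular of dimension $d$.
\end{proposition}

\begin{proof}
Write $B=A\cotens_HT\subseteq\Lambda=A\otimes T$, where $T$ is a Galois object. By Lemma~\ref{lem:free}, $\Lambda\cong B\otimes T$ as a $B$-$T$-bimodule and $\Lambda\cong T\otimes B$ as a $T$-$B$-bimodule. So the right $\Lambda$-module $N=\kk\otimes_B\Lambda$ is free of rank one over $T$.

Let $Q$ be a finite resolution of $A$ by finitely generated projective bimodules. Then $N\otimes_AQ$, with $T$ acting on $N$, is a finite resolution of $N$ by finitely generated projective $\Lambda$-modules. Put $N^\vee=\Hom_T(N,T)$. As complexes of left $T$-modules,
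\[
\Hom_\Lambda(N\otimes_AQ,\Lambda)\cong\Hom_{A^e}(Q,N^\vee\otimes A)\cong\Hom_{A^e}(Q,A\otimes A)\otimes_AN^\vee .
\]
The complex $\Hom_{A^e}(Q,A\otimes A)$ is a bounded complex of projective right $A$-modules. Its only cohomology is in degree $d$ and is free of rank one. Therefore $\Ext^i_\Lambda(N,\Lambda)=0$ for $i\ne d$, and $\Ext^d_\Lambda(N,\Lambda)\cong T$ as a left $T$-module.

The module $\kk_B$ has a resolution by finitely generated graded free modules. Indeed, let $\Omega$ be the last kernel in a partial resolution of this kind. Then $\Omega\otimes_B\Lambda$ is finitely generated by Schanuel's lemma, and so $\Omega$ is finitely generated by faithful flatness. Using such a resolution, we get isomorphisms of left $T$-modules
\[
\Ext^i_\Lambda(N,\Lambda)\cong\Ext^i_B(\kk_B,\Lambda)\cong T\otimes\Ext^i_B(\kk_B,B).
\]
This proves the first assertion for $\kk_B$, and the proof for ${}_B\kk$ is symmetric.

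Suppose that $B$ has finite global dimension, and put $E=\Ext^d_B(\kk_B,B)$. Then $\kk_B$ is perfect, and its projective dimension is the largest $i$ with $\Ext^i_B(\kk_B,B)\ne0$, namely $d$. Biduality gives $\Ext^d_B(E,B)\cong\kk$. On the other hand, induction on the length of $E$ gives
\[
\dim\Ext^d_B(E,B)=\dim E\cdot\dim\Ext^d_B({}_B\kk,B).
\]
Both factors thus equal one, and $B$ is AS-regular.
\end{proof}

\begin{thm}\label{thm:main}
Let $B$ be a connected graded algebra of finite global dimension, finitely generated in degree one. Then conditions \textup{(1)--(4)} of Theorem~\ref{thmB} are equivalent, and in \textup{(2)} one may take $r-1$ to be the AS index of $B$. Two AS-regular algebras generated in degree one with the same dimension and Hilbert series are 2-cocycle twists of each other.
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2) is Theorem~\ref{thm:nonzero}. For (2) $\Rightarrow$ (3), take $A=\kk[x_1,\ldots,x_d]$ and use Proposition~\ref{prop:cogroupoid}. The implication (3) $\Rightarrow$ (4) is clear, and (4) $\Rightarrow$ (1) is Proposition~\ref{prop:converse}. The last assertion follows from Theorem~\ref{thm:cleft}, because connected graded algebras have IBN.
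\end{proof}

\section{Some examples beyond the Koszul case}\label{sec:ex}

\subsection{Superpotential algebras of dimension three}

Let $V$ have basis $x_1,\ldots,x_q$, and let $N\ge2$. Write $f\in V^{\otimes(N+1)}$ as $f=\sum x_i\otimes M_{ij}\otimes x_j$, and let $x$ be the column with entries $x_i$. If $f$ is a nondegenerate twisted superpotential in the sense of \cite{HNVVW}, then the entries of $Mx$ and those of $x^\top M$ are two bases of one subspace of $V^{\otimes N}$. The superpotential algebra $A(f,N)$ is the quotient of the tensor algebra by the ideal that this subspace generates.

\begin{proposition}
Let $f\in V^{\otimes(N+1)}$ be a nondegenerate twisted superpotential. Then $A(f,N)$ is AS-regular of dimension three if and only if
\[
\GA\big(\kk[y_1,y_2,y_3]^{[4]},A(f,N)^{[N+2]}\big)\ne0 .
\]
For fixed $N$ and $q$, all such AS-regular algebras are 2-cocycle twists of each other.
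\end{proposition}

\begin{proof}
Put $B=A(f,N)$ and consider the complex
\[
0\to B(-N-1)\xrightarrow{\ x\ }B(-N)^{q}\xrightarrow{\ M\ }B(-1)^{q}\xrightarrow{\ x^\top}B\to\kk\to0 .
\]
It is exact at $B(-1)^q$, $B$ and $\kk$, since $x^\top M$ lists the relations. Since $Mx$ also lists the relations, its cohomology at the two remaining terms is $\Ext^0_B({}_B\kk,B)$ and $\Ext^1_B({}_B\kk,B)$. These groups vanish if $B$ is AS-regular of dimension three. By Propositions~\ref{prop:cogroupoid} and \ref{prop:converse}, they also vanish if the displayed algebra is nonzero. In either case the complex is the minimal resolution of $\kk$. So $B$ has global dimension three and Hilbert series $(1-qt+qt^N-t^{N+1})^{-1}$, and its AS index, when it is regular, is $N+1$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Examples}

\begin{Ex}\label{ex:lie}
Let $\mathfrak g$ be a Lie algebra of dimension $d$. With its PBW filtration, $U(\mathfrak g)$ has associated graded algebra $\kk[x_1,\ldots,x_d]$. By Theorem~\ref{thm:cleft} with $r=r'=1$, it is a 2-cocycle twist of the polynomial ring. For the Heisenberg Lie algebra, $U(\mathfrak g)$ is also a cubic AS-regular algebra with Hilbert series $(1-t)^{-2}(1-t^2)^{-1}$. So the last assertion of Theorem~\ref{thmB} has no converse when arbitrary coactions are allowed.
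\end{Ex}

\begin{Ex}
Let $A$ be AS-regular of dimension $d$ and generated in degree one. Suppose that $h_A=h_{U(\mathfrak n)}$ for a graded Lie algebra $\mathfrak n$ of dimension $d$ generated in degree one. Then $A$ is a 2-cocycle twist of $U(\mathfrak n)$ by Theorem~\ref{thm:main}. By Example~\ref{ex:lie}, it is obtained from $\kk[x_1,\ldots,x_d]$ by two successive 2-cocycle twists. The hypothesis on $h_A$ holds when $d=3$ and $A$ has finite GK dimension \cite{AS}, which covers the cubic Sklyanin algebras. It also holds when $d=4$ and $A$ is a noetherian domain \cite[Proposition 1.4]{LPWZ}. In that case $\mathfrak n$ can be taken to be abelian, the sum of the Heisenberg algebra and a line, or filiform.
\end{Ex}

\begin{Ex}\label{ex:singular}
Finite global dimension is needed in Theorem~\ref{thmB}. To see this, we use a Clifford-type Galois object of the kind studied in \cite{PVO}. Let $H$ be the eight-dimensional Hopf algebra with pairwise anticommuting generators $g,y_1,y_2$, where
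\[
g^2=1,\qquad y_i^2=0,\qquad\Delta(g)=g\otimes g,\qquad\Delta(y_i)=y_i\otimes g+1\otimes y_i .
\]
It coacts on $\kk[x]$ by $x\mapsto x\otimes g+x^2\otimes y_1+1\otimes y_2$, and $x^2$ is coinvariant. Let $T$ be the eight-dimensional Clifford algebra with generators $\gamma,\eta_1,\eta_2$ and relations
\[
\gamma^2=1,\qquad\eta_i^2=0,\qquad\gamma\eta_i+\eta_i\gamma=0,\qquad\eta_1\eta_2+\eta_2\eta_1=-1 .
\]
It is a left $H$-comodule algebra under $\gamma\mapsto g\otimes\gamma$ and $\eta_i\mapsto y_i\otimes\gamma+1\otimes\eta_i$. The elements $y\in H$ with $y\otimes1$ in the image of $\kappa$ form a subalgebra, and this subalgebra contains $g,y_1,y_2$. So $\kappa$ is surjective, and $T$ is Galois by a dimension count.

The algebra $\kk[x]\cotens_HT$ contains the commuting elements
\[
v=x^2\otimes1\qquad\text{and}\qquad w=x\otimes\gamma+x^2\otimes\eta_1+1\otimes\eta_2 ,
\]
and $w^2=0$. The elements $v^i$ and $v^iw$ form a right $T$-basis of $\kk[x]\otimes T$. By Lemma~\ref{lem:free}, they form a $\kk$-basis of $\kk[x]\cotens_HT$. Thus $\kk[v,w]/(w^2)$, which has infinite global dimension, is a Galois twist of $\kk[x]$. Adjoining coinvariant variables gives an example for every $d$.
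\end{Ex}

\begin{remark}
Two questions are left open. Our proof uses generation in degree one to bound the length of the complexes $E_a$, and we do not know whether every AS-regular algebra with generators of several degrees is a Galois twist of a polynomial ring. Also, if the bi-Galois object in Theorem~\ref{thm:nonzero} is cleft, then $\dim F_{jr}A=\dim F_{jr'}B$ for all $j$. For $r=r'=1$ this is the Hilbert series condition of Theorem~\ref{thm:cleft}. For $(r,r')=(\ell+1,\ell'+1)$, we do not know whether it can replace that condition.
\end{remark}

\end{document}
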